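\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\PFAE}{\mathrm{PFA}_{n\text{-ent}}(\E)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\title[$n$-entangled sets without $(n+1)$-entangled sets]{A simpler way to have $n$-entangled sets without $(n+1)$-entangled sets}
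\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entangled sets, Martin's axiom, P-ideal dichotomy, side conditions}
\subjclass[2020]{03E35, 03E50, 03E57, 03E05}

\begin{document}

\begin{abstract}
We give a simpler proof of a theorem of Cruz Chapital: for each $n\geq 2$, MA and PID are consistent with the existence of an $n$-entangled set of reals together with the non-existence of $(n+1)$-entangled sets. There are three simplifications. (1) One $ccc$ forcing, analysed by a pigeonhole argument, both destroys $(n+1)$-entangledness and yields MA. (2) PID comes from the fact that $n$-entangled sets survive any forcing which adds no reals. (3) Neeman's iteration is replaced by one with side conditions at limit stages only, whose preservation theorem we prove in full. If PID is omitted, no large cardinals are needed.
\end{abstract}

\maketitle

Baumgartner \cite{B} proved that all $\aleph_1$-dense sets of reals can be isomorphic, and Abraham and Shelah \cite{AS} introduced entangled sets while showing that Martin's axiom is too weak to give this conclusion. An uncountable set of reals is \emph{$n$-entangled} if, in every uncountable family of pairwise disjoint increasing $n$-tuples from it, each of the $2^n$ patterns of coordinatewise inequalities holds between some two tuples. It is \emph{entangled} if this is so for all $n$. Entangled sets exist under CH \cite{T85} and do not exist under MA \cite{AS}. Abraham, Rubin and Shelah \cite{ARS} showed that MA nevertheless allows an $n$-entangled set for each $n$, and Guzm\'an and Todor\v{c}evi\'c \cite{GT} obtained a $2$-entangled set in a model of MA and the P-ideal dichotomy, PID. Carroy, Levine and Notaro \cite{CLN} used CH to build an $n$-entangled set which is not $(n+1)$-entangled, and they raised the following problem.

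\begin{problem}[Question 3.5 of \cite{CLN}]\label{problem}
For $n\geq 2$, is it consistent that some set is $n$-entangled while no set is $(n+1)$-entangled?
\end{problem}

Cruz Chapital \cite{C} solved it in a strong form, and our purpose is to give a simpler proof of his result. As usual for PID, consistency is relative to a supercompact cardinal.

\begin{theorem}[\cite{C}]\label{main}
For each $n\geq 2$ it is consistent that MA and PID hold, some set of reals is $n$-entangled, and no set of reals is $(n+1)$-entangled.
\end{theorem}

The proof in \cite{C} goes through the forcing axiom for proper posets that preserve a fixed $n$-entangled set $\E$. The consistency of this axiom, and the fact that it implies PID, are obtained by extending to all $n$ the arguments given in \cite{GT} for $n=2$. These rest on Neeman's iteration with models of two types \cite{N}. MA is deduced from a lemma of \cite{ARS}. Finally, $(n+1)$-entangledness is destroyed by a proper forcing with side conditions, whose analysis distinguishes two kinds of tuples and takes three reverse recursions.

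We keep the axiom. We also keep the idea from \cite{C} of avoiding the constant pattern on $(n+1)$-tuples whose entries are separated by elementary submodels. The rest changes as follows.

\begin{enumerate}[label=(\arabic*)]
\item The destruction is done under CH by a $ccc$ forcing with no side conditions. We first duplicate every entry and only afterwards decide which way each inequality should point. An $n$-tuple from $\E$ constrains at most $n$ of the $n+1$ entries, so one of them can be turned around at will. No cases arise. The same forcing gives MA.
\item For PID we use Todor\v{c}evi\'c's forcing from \cite{T00}. It adds no reals, and this alone guarantees that it preserves $\E$.
\item We iterate with complete Boolean algebras, and use chains of countable models only to form limits. The side conditions of earlier stages are absorbed into a Boolean value, so chains from different stages are never compared. We need neither a second type of model nor closure under intersections. One amalgamation gives both properness and the preservation of $\E$.
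\end{enumerate}

Apart from textbook material on forcing and supercompactness \cite{J}, we quote only two results: CH gives an entangled set, and the forcing from \cite{T00} exists (Theorem \ref{pidforcing}). Since the forcing in (1) is $ccc$, we also get a solution of Problem \ref{problem} relative to ZFC alone (Corollary \ref{zfc}).

The tools behind (1) come from \cite{AS} and \cite{ARS}: separating points by a chain of models under CH, duplication, and reaching MA by adding uncountable antichains to unwanted posets. Notaro \cite{No} recently used them in a similar way, with a single clique forcing, to preserve a weak form of $2$-entangledness. In connection with (2), Chodounsk\'y and Zapletal \cite{CZ} showed by other means that a forcing for PID adds no uncountable anticliques to open graphs. As for (3), finite chains of models as side conditions are due to Todor\v{c}evi\'c \cite{T84}. The idea of letting them replace countable supports comes from Neeman \cite{N} and Asper\'o and Mota \cite{AM}; see also \cite{V}. Our limit is a pared-down version of that idea, and its treatment is modelled on the preservation theorems for Neeman's iteration in \cite{CZ}, \cite{GT} and \cite{Er}. Definition \ref{over} is Shelah's induction hypothesis for proper iterations \cite{S}, written in the Boolean language of \cite{VAS}.

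\emph{Section} \ref{notation} fixes notation and \emph{Section} \ref{basic} collects easy facts on entangled sets. In \emph{Section} \ref{iteration} we force the axiom and derive PID from it. In \emph{Section} \ref{destruction} we define the $ccc$ forcing and finish the proof of Theorem \ref{main}.

\section{Notation}\label{notation}

A finite set of reals is identified with its increasing enumeration, so that $[\R]^k\subseteq\R^k$. A family of sets is \emph{disjoint} if its members are pairwise disjoint. A \emph{type} is a function $\tau:k\to 2$. If $u,v\in\R^k$ differ in every coordinate, $\type(u,v)$ is the type whose value at $i$ is $0$ exactly when $u(i)<v(i)$. We say that $u$ and $v$ \emph{realize} $\tau$ if $\tau$ is $\type(u,v)$ or $\type(v,u)$, and that a family realizes $\tau$ if two of its members do. Thus an uncountable $Z\subseteq\R$ is $k$-entangled when every uncountable disjoint subfamily of $[Z]^k$ realizes every type of length $k$. Every uncountable set of reals is $1$-entangled. A $k$-entangled set is $l$-entangled for $1\leq l\leq k$, as one sees by padding tuples with fresh points and thinning out.

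A \emph{box} is a product of open intervals with rational endpoints. If $\type(u,v)$ is defined, there are boxes $U\ni u$ and $U'\ni v$ such that all pairs in $U\times U'$ have this same type, which we then denote by $\type(U,U')$.

MA is the statement $\mathfrak m=\mathfrak c>\omega_1$. An ideal $\I$ of countable subsets of a set $S$, containing the finite sets, is a \emph{P-ideal} if each countable subfamily of $\I$ has an upper bound in $\I$ modulo finite sets. A set is \emph{orthogonal} to $\I$ if it has finite intersection with every member of $\I$. PID says that for each P-ideal $\I$ on a set $S$, either some uncountable subset of $S$ has all its countable subsets in $\I$, or $S$ is a countable union of sets orthogonal to $\I$.

From now on $n\geq 2$ and $\E$ is an $n$-entangled set. A forcing \emph{preserves $\E$} if it forces that $\E$ is $n$-entangled.

\section{Some basic facts on entangled sets}\label{basic}

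The facts in this section are standard. In the first two, $M$ is a countable elementary submodel of $H(\chi)$ for a regular $\chi>\mathfrak c$.

\begin{lemma}\label{disjoint}
Let $S\in M$ be a set of non-empty finite tuples. If some $z\in S$ has no entry in $M$, then $S$ contains uncountably many tuples no two of which share an entry.
\end{lemma}
\begin{proof}
Take in $M$ a maximal subset of $S$ in which no two tuples share an entry. If it were countable, all its entries would lie in $M$, and $z$ could be added to it.
\end{proof}

\begin{lemma}\label{reflect}
Let $\E,S\in M$ with $S\subseteq[\E]^n$, and let $a\in S$ be disjoint from $M$. For each $\tau:n\to2$ there is $a'\in S\cap M$ such that $a$ and $a'$ realize $\tau$.
\end{lemma}
\begin{proof}
The members of $S$ that realize $\tau$ with no member of $S$ form a set in $M$ which has no uncountable disjoint subfamily. By Lemma \ref{disjoint}, $a$ is not one of them. So some box meets $S$ and consists of points that realize $\tau$ with $a$. By elementarity it meets $S\cap M$.
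\end{proof}

\begin{lemma}\label{noreals}
If $Z$ is $k$-entangled, it remains so after any forcing that adds no reals.
\end{lemma}
\begin{proof}
In the extension, let $\A\subseteq[Z]^k$ be a disjoint family that does not realize $\tau$. Its closure $F$ in $[Z]^k$ does not realize $\tau$ either. Moreover $F$ is determined by the set of boxes that meet $\A$, so $F$ is in the ground model. There, a maximal disjoint subfamily of $F$ must be countable. Its union is a countable set meeting every member of $F$, so $\A$ is countable.
\end{proof}

\begin{definition}
An \emph{obstruction} in a forcing $\QQ$ consists of a type $\tau:n\to 2$ and a sequence $\langle(q_\xi,a_\xi):\xi<\omega_1\rangle$ in $\QQ\times[\E]^n$ such that the $a_\xi$ are pairwise disjoint, and $q_\xi\perp q_\eta$ whenever $a_\xi$ and $a_\eta$ realize $\tau$.
\end{definition}

\begin{lemma}\label{obstruction}
A forcing with no obstruction is $ccc$ and preserves $\E$.
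\end{lemma}
\begin{proof}
An uncountable antichain, paired with any uncountable disjoint subfamily of $[\E]^n$, gives an obstruction. Suppose that $q$ forces $\dot\A\subseteq[\E]^n$ to be an uncountable disjoint family that does not realize $\tau$. Recursively choose $q_\xi\leq q$ and pairwise disjoint $a_\xi$ with $q_\xi\Vdash a_\xi\in\dot\A$. This too is an obstruction.
\end{proof}

\section{Preservation of $n$-entangledness in an iteration}\label{iteration}

In this section we force the following axiom from \cite{C}, which for $n=2$ is implicit in \cite{GT}.

\medskip\noindent
$\PFAE$: The set $\E$ is $n$-entangled, and whenever $\QQ$ is proper and preserves $\E$, any $\omega_1$ dense subsets of $\QQ$ are met by a single filter.
\medskip

Fix a supercompact cardinal $\kappa$. Throughout the section, a \emph{model} is a countable elementary submodel of $V_\kappa$, and a \emph{chain} is a finite set of models linearly ordered by $\in$, hence also by inclusion. An \emph{algebra} is a complete Boolean algebra in $V_\kappa$.

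If $A$ is a complete subalgebra of $B$ and $b\in B$, let $\pi_A(b)$ be the least element of $A$ above $b$. Recall that $\pi_A(c\wedge b)=c\wedge\pi_A(b)$ for $c\in A$. In particular, $b$ and $\pi_A(b)$ are compatible with the same elements of $A$. For a model $M$ containing $B$, the weakest $(M,B)$-generic condition is
\[
g^M_B=\bigwedge\Big\{\bigvee(D\cap M): D\in M\text{ is dense open in }B\setminus\{0\}\Big\}.
\]
If also $A\in M$, then $g^M_B\leq g^M_A$. For a chain $\N$ we put $g^\N_B=\bigwedge_{N\in\N}g^N_B$.

\begin{definition}\label{over}
$B$ is \emph{proper over} its complete subalgebra $A$ if for every model $M$ containing $A$ and $B$, and every $b\in B\cap M$,
\begin{equation}\label{eq}
\pi_A(b\wedge g^M_B)=\pi_A(b)\wedge g^M_A .
\end{equation}
\end{definition}

The inequality $\leq$ is automatic. So \eqref{eq} says that if $c\in A$ is below $g^M_A$ and compatible with $b$, then it is compatible with $b\wedge g^M_B$. Being proper over $\{0,1\}$ is the same as being proper.

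\begin{lemma}\label{easy}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In Definition \ref{over} it is enough to consider models containing a prescribed element of $V_\kappa$.
\item If $C$ is proper over $B$ and $B$ is proper over $A$, then $C$ is proper over $A$.
\item If $\dot\QQ$ is an $A$-name for a proper forcing, the completion $B$ of $A*\dot\QQ$ is proper over $A$.
\item If $B$ is proper over $A$, $b\in B$, and all members of a chain $\N$ contain $A$, $B$ and $b$, then $\pi_A(b\wedge g^\N_B)=\pi_A(b)\wedge g^\N_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Whether $M$ satisfies the requirement depends only on its trace $M\cap\mathcal P(B)$. If all models containing the prescribed element satisfy it, then the good traces include a club. Any model containing $A$ and $B$ contains such a club, and so its own trace is good.

(2) By (1) we may assume that $B\in M$. Then for $c\in C\cap M$ we have $\pi_A(c\wedge g^M_C)=\pi_A(\pi_B(c)\wedge g^M_B)=\pi_A(c)\wedge g^M_A$.

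(3) Let $G\subseteq A$ be a generic filter containing $\pi_A(b)\wedge g^M_A$. In the proper forcing $B/G$, the condition $b$ has an extension generic over $M[G]$, and it forces the two-step generic filter to be generic over $M$. Hence $\pi_A(b\wedge g^M_B)\in G$.

(4) Argue by induction on $|\N|$, applying \eqref{eq} to the largest $N\in\N$ and to $b\wedge g_B^{\N\setminus\{N\}}$, which belongs to $N$.
\end{proof}

Let $f:\kappa\to V_\kappa$ be a Laver function. We build algebras $\langle B_\alpha:\alpha<\kappa\rangle$, each a complete subalgebra of the later ones, so that for all $\beta$:
\[
(*)_\beta\qquad B_\beta\text{ preserves }\E\text{ and is proper over }B_\alpha\text{ for all }\alpha\leq\beta .
\]
We write $\pi_\alpha$ and $g_\alpha$ for $\pi_{B_\alpha}$ and $g_{B_\alpha}$. Let $B_0=\{0,1\}$, and let $B_{\alpha+1}$ be the completion of $B_\alpha*\dot\QQ_\alpha$. Here $\dot\QQ_\alpha=f(\alpha)$ if $\alpha$ is a limit ordinal and $f(\alpha)$ is a $B_\alpha$-name for a proper forcing that preserves $\E$. Otherwise $\dot\QQ_\alpha$ names the $\sigma$-closed collapse $\Col(\omega_1,\alpha)$. By Lemmas \ref{noreals} and \ref{easy}, $(*)_\alpha$ implies $(*)_{\alpha+1}$.

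To keep the limit algebras inside $V_\kappa$ we need some bounds. Let $\theta_\alpha<\kappa$ be the least $\theta$ of uncountable cofinality such that $V_\theta\prec V_\kappa$ and $B_\gamma,\theta_\gamma\in V_\theta$ for all $\gamma<\alpha$. If $\lambda$ has uncountable cofinality, then $\theta_\lambda=\sup_{\alpha<\lambda}\theta_\alpha$. For a limit $\lambda<\kappa$, a \emph{$\lambda$-model} is a model $N\subseteq V_{\theta_\lambda}$ such that $N\cap\lambda$ is cofinal in $\lambda$ and $B_\alpha\in N$ for all $\alpha\in N\cap\lambda$.

\begin{definition}[The limit $\PP_\lambda$]
A condition in $\PP_\lambda$ is a pair $p=(\N_p,b_p)$ in which $\N_p$ is a chain of $\lambda$-models and, for some $\alpha<\lambda$ belonging to all members of $\N_p$,
\[
b_p\in B_\alpha\qquad\text{and}\qquad 0<b_p\leq g^{\N_p}_\alpha .
\]
Any such $\alpha$ is a \emph{level} of $p$. We say that $q$ \emph{extends} $p$ if $\N_q\supseteq\N_p$ and $b_q\leq b_p$.
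\end{definition}

One may read $p$ as $b_p$ together with a promise to be generic for the models in $\N_p$ at all later stages that they contain. If $\lambda$ has uncountable cofinality, there are no $\lambda$-models and $\PP_\lambda$ is just the direct limit.

Suppose that $\alpha$ is a level of $p$, and that $\beta\in[\alpha,\lambda)$ belongs to all members of $\N_p$. By Lemma \ref{easy}(4), $\pi_\alpha(b_p\wedge g^{\N_p}_\beta)=b_p$, so $(\N_p,b_p\wedge g^{\N_p}_\beta)$ is an extension of $p$ of level $\beta$. Thus for each $\gamma<\lambda$ the conditions with a level $\geq\gamma$ are dense. If $p$ is such a condition and $c\in B_\gamma$ is compatible with $b_p$, then $(\N_p,b_p\wedge c)$ extends both $p$ and $(\emptyset,c)$. It follows that $c\mapsto(\emptyset,c)$ is a complete embedding of $B_\gamma\setminus\{0\}$ into $\PP_\lambda$.

We let $B_\lambda$ be the completion of $\PP_\lambda$ and identify $(\emptyset,c)$ with $c$. From now on $\leq$ and $\wedge$, applied to conditions, refer to their images in $B_\lambda$. We have just seen that
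\[
\pi_\gamma(p)=\pi_\gamma(b_p)\quad\text{whenever $p$ has a level $\geq\gamma$.}
\]

\begin{lemma}\label{limit}
If $\lambda<\kappa$ is a limit ordinal and $(*)_\beta$ holds for all $\beta<\lambda$, then $(*)_\lambda$ holds.
\end{lemma}
\begin{proof}
Let $M$ be a model containing $\E$ and the construction up to and including stage $\lambda$. Put $\delta=\sup(M\cap\lambda)$ and $M^*=M\cap V_{\theta_\lambda}$. Then $M^*$ is a model, and $g^{M^*}_\alpha=g^M_\alpha$ for $\alpha\in M\cap\lambda$. If $\lambda$ has countable cofinality, then $\delta=\lambda$. Otherwise $\delta<\lambda$, and each element of $M^*$ lies in $V_{\theta_\alpha}$ for some $\alpha\in M\cap\lambda$. In both cases $M^*$ is a $\delta$-model, so
\[
p^*=(\{M^*\},1)
\]
is a condition in $\PP_\delta$ of level $0$. Also, each $q\in\PP_\lambda\cap M$ is a condition in $\PP_\delta$ with $\N_q\subseteq M^*$. (When $\delta<\lambda$, such a $q$ is just an element of some $B_\alpha$ with $\alpha<\delta$.)

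\medskip\noindent
\underline{Claim 1}: Let $r\in\PP_\delta$ extend $p^*$ and have level $\alpha$, and let $q\in\PP_\lambda\cap M$ have a level $\geq\alpha$. If $\N_r\cap M\subseteq\N_q$ and $b_q\wedge b_r\neq0$, then $q$ and $r$ are compatible.

\begin{proof}[Proof of claim]
Since $\alpha\in M$, there is a level $\beta\geq\alpha$ of $q$ in $M$. The chain $\K=\N_r\setminus M$ consists of $M^*$ and the members of $\N_r$ above it. So all its members contain $\beta$, $B_\alpha$, $B_\beta$ and $b_q$, and $\N_q\cup\K$ is a chain. Put $b=b_r\wedge b_q\wedge g^\K_\beta$. By Lemma \ref{easy}(4),
\[
\pi_\alpha(b)=b_r\wedge\pi_\alpha(b_q)\wedge g^\K_\alpha=b_r\wedge\pi_\alpha(b_q)\neq0 .
\]
Hence $(\N_q\cup\K,b)$ is a condition in $\PP_\delta$ of level $\beta$, and it extends $q$ and $r$.
\end{proof}

\noindent
\underline{Claim 2}: Let $p\in\PP_\lambda$ with $p\leq p^*$. There are $\alpha\in M\cap\lambda$, a $V$-generic $G\subseteq B_\alpha$ with $M[G]\cap V=M$, and a set $W\subseteq\PP_\lambda$ in $M[G]$ such that some member of $W$ is below $p$ and every member of $W\cap M$ is compatible with $p$.

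\begin{proof}[Proof of claim]
As $\pi_\delta(p)\leq p^*$, there is an extension $r\in\PP_\delta$ of $p^*$ with $r\leq\pi_\delta(p)$. Let $\alpha$ be a level of $r$, and let $G\subseteq B_\alpha$ be generic with $b_r\in G$. Since $b_r\leq g^M_\alpha$, we have $M[G]\cap V=M$. The set
\[
W=\{q\in\PP_\lambda: q\text{ has a level}\geq\alpha,\ \ \N_r\cap M\subseteq\N_q,\ \ \pi_\alpha(b_q)\in G\}
\]
belongs to $M[G]$. If $q\in W\cap M$, then $b_q\wedge b_r\neq 0$, so $q\wedge r\neq 0$ by Claim 1. This element of $B_\delta$ lies below $\pi_\delta(p)$ and is therefore compatible with $p$.

If $\delta=\lambda$, then $r\in W$ and $r\leq p$. If $\delta<\lambda$, then $p$ itself is in $W$. Indeed, $\N_p=\emptyset$, so $p$ has arbitrarily high levels, and $\pi_\alpha(b_p)\geq\pi_\alpha(r)=b_r$. Moreover $\N_r\cap M=\emptyset$, because any countable $N\in M$ has $\sup(N\cap\lambda)<\delta$ and so is not a $\delta$-model.
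\end{proof}

\emph{The condition $p^*$ is generic for $M$.} Let $D\in M$ be dense open in $B_\lambda\setminus\{0\}$ and let $p\leq p^*$ be a condition in $D$. Take $G$ and $W$ from Claim 2. Then $W$ meets $D$, and by elementarity it does so inside $M[G]$, hence inside $M$. So $p$ is compatible with a member of $D\cap M$. This shows that $p^*\leq g^M_\lambda$.

\smallskip
\emph{$B_\lambda$ is proper over each $B_\gamma$.} By Lemma \ref{easy}(1) we may assume that $\gamma\in M\cap\lambda$. Let $b\in B_\lambda\cap M$, and let $c\in B_\gamma$ satisfy $c\leq g^M_\gamma$ and $c\wedge b\neq0$. The element $\pi_\gamma(b)$ is the join of the elements $\pi_\gamma(b_q)$, where $q\leq b$ has a level $\geq\gamma$. Since $c$ is generic for $M$, there is such a $q\in M$ with $c\wedge b_q\neq 0$. By Claim 1, $q$ is compatible with $(\{M^*\},c)$, which is below $c\wedge p^*$. Hence $c\wedge b\wedge g^M_\lambda\neq0$. In particular, $B_\lambda$ is proper.

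\smallskip
\emph{$B_\lambda$ preserves $\E$.} Suppose that $p_0\in\PP_\lambda$ forces $\dot\A\subseteq[\E]^n$ to be an uncountable disjoint family that does not realize $\tau$. We may assume that $p_0,\dot\A\in M$. By Claim 1, $p_0$ is compatible with $p^*$. Choose $p\leq p_0\wedge p^*$ and $a$ disjoint from $M$ with $p\Vdash a\in\dot\A$, and take $\alpha$, $G$ and $W$ from Claim 2. The set
\[
S=\{a'\in[\E]^n:\text{some }q\in W\text{ forces }a'\in\dot\A\}
\]
belongs to $M[G]$ and contains $a$, which is disjoint from $M[G]$. By $(*)_\alpha$, $\E$ is $n$-entangled in $V[G]$. So Lemma \ref{reflect} gives $a'\in S\cap M[G]$ realizing $\tau$ with $a$. A witness $q$ for $a'\in S$ can be found in $W\cap M[G]=W\cap M$. Then $p\wedge q$ is non-zero and forces $a,a'\in\dot\A$, a contradiction.
\end{proof}

What remains is the usual consistency proof of PFA.

\begin{theorem}\label{axiom}
If $\kappa$ is supercompact and $\E$ is $n$-entangled, then some forcing extension satisfies $\PFAE$ and $\mathfrak c\leq\omega_2$.
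\end{theorem}
\begin{proof}
Let $B_\kappa=\bigcup_{\alpha<\kappa}B_\alpha$. As the $B_\alpha$ have size less than $\kappa$ and direct limits are taken on a stationary set, $B_\kappa$ is $\kappa$-cc, and hence complete. So every $\omega_1$-sequence of ground model sets in the extension appears at a stage below $\kappa$. Consequently $\omega_1$ and $\E$ are preserved. Also $\mathfrak c\leq\kappa$, and the collapses make $\kappa=\omega_2$.

Let $G\subseteq B_\kappa$ be generic. In $V[G]$, let $\QQ$ be proper and preserve $\E$, and let $\langle D_\xi:\xi<\omega_1\rangle$ be dense subsets of $\QQ$. Choose a name $\dot\QQ$ that is forced to be proper and to preserve $\E$. Take $j:V\to V'$ with critical point $\kappa$ and $j(f)(\kappa)=\dot\QQ$, where $V'$ is closed under sufficiently long sequences. The image of our iteration has $B_\kappa$ as its $\kappa$th algebra and $\dot\QQ$ as its $\kappa$th iterand. So a $V$-generic $G'\subseteq j(B_\kappa)$ extending $G$ adds a $V[G]$-generic $H\subseteq\QQ$, and $j$ lifts to $j:V[G]\to V'[G']$. The set $j[H]$ belongs to $V'[G']$ and generates a filter meeting every $j(D_\xi)$. By elementarity, some filter in $V[G]$ meets every $D_\xi$.
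\end{proof}

For PID we quote the forcing with which Todor\v{c}evi\'c proved it consistent with CH.

\begin{theorem}[\cite{T00}]\label{pidforcing}
Let $\I$ be a P-ideal on a set $S$ which is not a countable union of sets orthogonal to $\I$. There is a proper forcing that adds no reals and adds an uncountable subset of $S$ all of whose countable subsets belong to $\I$.
\end{theorem}

\begin{corollary}\label{pid}
$\PFAE$ implies PID.
\end{corollary}
\begin{proof}
The forcing of Theorem \ref{pidforcing} preserves $\E$ by Lemma \ref{noreals}. It adds an injection $\dot h:\omega_1\to S$ with $\dot h[\xi]\in\I$ for all $\xi<\omega_1$. Take a filter that decides, for each $\xi$, both $\dot h(\xi)$ and the member $\dot h[\xi]$ of $\I$. The decided values form an uncountable set whose countable subsets are all in $\I$.
\end{proof}

\section{Destruction of $(n+1)$-entangledness and of the $ccc$}\label{destruction}

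Assume CH until the end of the proof of Corollary \ref{kill}. Fix $d\geq1$, a $d$-entangled set $Z$, an uncountable disjoint family $Y\subseteq[Z]^d$, and a type $\sigma:d\to2$. We will take $d=1$ to destroy $(n+1)$-entangledness, and $d=n$ to obtain MA.

Let $\langle M_\xi:\xi<\omega_1\rangle$ be a continuous increasing sequence of countable elementary submodels of $H(\omega_2)$ with $\E,Y\in M_0$ and $\R\subseteq\bigcup_\xi M_\xi$. The \emph{height} of $y\in\E\cup Y$ is the least $\xi$ with $y\in M_{\xi+1}$. An uncountable set $\D\subseteq Y^{n+1}$ is \emph{spread} if the entries $x_i$, for $x\in\D$ and $i\leq n$, have pairwise different heights.

\begin{definition}[The forcing $\PP(\D)$]
Two tuples $x,x'\in Y^{n+1}$ \emph{cross} if:
\begin{enumerate}[label=(\alph*)]
\item $\min x_i<\min x'_i$ for some $i$, and $\min x_j>\min x'_j$ for some $j$;
\item $x_i$ and $x'_i$ realize $\sigma$ for some $i$.
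\end{enumerate}
For a spread set $\D$, the forcing $\PP(\D)$ consists of the finite subsets of $\D$ whose members cross pairwise, ordered by reverse inclusion.
\end{definition}

\begin{theorem}\label{key}
$\PP(\D)$ has no obstruction. Hence it is $ccc$ and preserves $\E$.
\end{theorem}
\begin{proof}
Let $\tau:n\to2$, let $p_\xi\in\PP(\D)$ for $\xi<\omega_1$, and let $a_\xi\in[\E]^n$ be pairwise disjoint. We look for $\xi$ and $\eta$ such that $p_\xi$ and $p_\eta$ are compatible and $\type(a_\xi,a_\eta)=\tau$. Passing to a $\Delta$-system and removing its root, we may assume that the conditions $p_\xi=\{x^{\xi,k}:k<m\}$ are pairwise disjoint and of the same size $m$. Crossing is an open relation, so after thinning again $x^{\xi,k}$ crosses $x^{\eta,k'}$ for all $\xi,\eta$ whenever $k\neq k'$. For compatibility it is then enough that $x^{\xi,k}$ cross $x^{\eta,k}$ for each $k<m$.

Let $z_\xi$ list the $m(n+1)$ entries of the tuples $x^{\xi,k}$, followed by the $n$ elements of $a_\xi$. Let $F$ be the closure of $\{z_\xi:\xi<\omega_1\}$ in $Y^{m(n+1)}\times[\E]^n$. It is definable from $Y$, $\E$ and a real, so $F\in M_\gamma$ for some $\gamma$. Fix $\zeta$ such that $z=z_\zeta$ has no entry in $M_\gamma$.

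Group the positions of $z$ into \emph{blocks} according to the height of their entries. We write $z=(z^0,\dots,z^{l-1})$, where the entries of $z^j$ have height $h_j$ and $\gamma\leq h_0<\dots<h_{l-1}$, and we split all other members of $F$ along the same sets of positions. Since $\D$ is spread, each block has at most one $Y$-position. Call a block \emph{free} if it has no $\E$-position. At most $n$ blocks are not free.

\medskip\noindent
\underline{Claim} (Duplication): There are boxes $U^0_j,U^1_j$ for $j<l$ such that:
\begin{enumerate}[label=(\Roman*)]
\item $\type(U^0_j,U^1_j)$ is defined, agrees with $\tau$ on the $\E$-positions of block $j$, and equals $\sigma$ if block $j$ is free;
\item for every $s:l\to2$, some $z_\xi$ lies in $\prod_{j<l}U^{s(j)}_j$.
\end{enumerate}

\begin{proof}[Proof of claim]
Going downwards from $F_l=F$, we define sets $F_j\in M_\gamma$, consisting of restrictions of members of $F$ to the first $j$ blocks, with $(z^0,\dots,z^{j-1})\in F_j$. Given $F_{j+1}$, consider
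\[
S=\{u:(z^0,\dots,z^{j-1},u)\in F_{j+1}\}.
\]
This set belongs to $M_{h_j}$ and contains $z^j$, which has no entry in $M_{h_j}$. By Lemma \ref{disjoint}, $S$ contains uncountably many tuples no two of which share an entry. As $Y$ is a disjoint family, any two of them differ in every real coordinate. The entangledness of $\E$, or of $Z$ if the block is free, gives two of them, $u^0$ and $u^1$, whose type is as in (I). Enclose these in boxes $U^0_j$ and $U^1_j$ of the same type, and put
\[
F_j=\{w:\text{for each }e<2\text{ there is }u\in U^e_j\text{ with }(w,u)\in F_{j+1}\}.
\]
In the end $F_0$ contains the empty tuple. Going back up, we see that $F$ meets each product in (II). The product is open, so it contains some $z_\xi$.
\end{proof}

For each $k<m$, the $n+1$ entries of $x^{\zeta,k}$ lie in $n+1$ different blocks. So one of these blocks, say $j_k$, is free. Let $s:l\to 2$ vanish outside $\{j_k:k<m\}$, and use (II) to pick
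\[
z_\xi\in\prod_{j<l}U^{s(j)}_j\qquad\text{and}\qquad z_\eta\in\prod_{j<l}U^{1-s(j)}_j .
\]
Whatever the values $s(j_k)$ are, (I) shows that $\type(a_\xi,a_\eta)=\tau$ and that $x^{\xi,k}$ and $x^{\eta,k}$ satisfy (b) for each $k$. Changing $s(j_k)$ reverses the comparison between their entries in block $j_k$, and affects no other block. So we can choose each $s(j_k)$ to make (a) hold as well. Then $x^{\xi,k}$ crosses $x^{\eta,k}$ for all $k<m$, as required.
\end{proof}

\begin{corollary}[Under CH]\label{kill}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each uncountable $\X\subseteq\R$, some $ccc$ forcing of size at most $\omega_1$ preserves $\E$ and adds an uncountable disjoint subfamily of $[\X]^{n+1}$ that does not realize the constant types.
\item For each forcing $\QQ$ with an obstruction, some $ccc$ forcing of size at most $\omega_1$ preserves $\E$ and forces that $\QQ$ has an uncountable antichain.
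\end{enumerate}
\end{corollary}
\begin{proof}
Given an $\omega_1$-sequence of conditions in a $ccc$ forcing, some condition forces that uncountably many terms of the sequence enter the generic filter. In particular, below some condition, $\PP(\D)$ adds an uncountable set $H\subseteq\D$ whose members cross pairwise.

(1) Take $d=1$, $Z=\X$, $Y=[\X]^1$ and any $\sigma$. Only countably many points have any given height, so there is a spread set $\D$ of increasing tuples. By (a), $H$ is as desired.

(2) We may assume that $\QQ$ is $ccc$. Let $\sigma$ and $\langle(q_\xi,a_\xi):\xi<\omega_1\rangle$ form an obstruction, and take $d=n$, $Z=\E$ and $Y=\{a_\xi:\xi<\omega_1\}$. Some condition of $\QQ$ forces $q_\xi$ into the generic filter for uncountably many $\xi$. Hence there are tuples $x=(a_{\xi_0},\dots,a_{\xi_n})$, with distinct and arbitrarily large heights, for which $q_{\xi_0},\dots,q_{\xi_n}$ have a common extension $q_x$. Let $\D$ be a spread set of such tuples. By (b), $q_x\perp q_{x'}$ whenever $x$ and $x'$ cross. So $\{q_x:x\in H\}$ is an uncountable antichain.
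\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with a supercompact cardinal and force CH by a small forcing. There is now an $n$-entangled set $\E$ by \cite{T85}. Pass to the extension given by Theorem \ref{axiom}. In it, $\E$ is $n$-entangled, and PID holds by Corollary \ref{pid}.

The collapse $\Col(\omega_1,\mathfrak c)$ forces CH and preserves $\E$, by Lemma \ref{noreals}. Following it by either forcing of Corollary \ref{kill} gives a proper forcing that preserves $\E$, to which $\PFAE$ applies.

Let $\X\subseteq\R$ be uncountable. The first composition adds an $\omega_1$-sequence of pairwise disjoint members of $[\X]^{n+1}$, no two of which realize a constant type. A filter deciding all terms of this sequence shows that $\X$ is not $(n+1)$-entangled.

Let $\QQ$ be $ccc$. An obstruction in $\QQ$ would still be one after the collapse, so the second composition would add an antichain of $\QQ$ enumerated in order type $\omega_1$. A filter deciding all its terms would contradict the $ccc$. Thus $\QQ$ has no obstruction. By Lemma \ref{obstruction} it preserves $\E$, so $\PFAE$ applies to $\QQ$. Therefore $\mathfrak m>\omega_1$, and MA holds because $\mathfrak c\leq\omega_2$.
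\end{proof}

Section \ref{iteration} was needed only for the sake of PID.

\begin{corollary}\label{zfc}
Let $n\geq2$. If ZFC is consistent, then it is consistent that MA holds, some set of reals is $n$-entangled, and no set of reals is $(n+1)$-entangled.
\end{corollary}
\begin{proof}
Over a model of GCH, fix an $n$-entangled set $\E$ and iterate $ccc$ forcings of size at most $\omega_1$ with finite supports for $\omega_2$ steps. CH holds at all intermediate stages. By the usual bookkeeping, visit each set $\X$ of $\omega_1$ reals and each forcing $\QQ$ of size at most $\omega_1$ cofinally often. For $\X$, use Corollary \ref{kill}(1). For $\QQ$, force with $\QQ$ itself if it has no obstruction, and use Corollary \ref{kill}(2) otherwise. This gives MA and leaves no $(n+1)$-entangled set.

Successor steps preserve $\E$ by construction. At a limit of countable cofinality, every uncountable subfamily of $[\E]^n$ has an uncountable subfamily in an earlier model. At a limit of uncountable cofinality, its closure lies in an earlier model, and the proof of Lemma \ref{noreals} applies. So $\E$ remains $n$-entangled.
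\end{proof}

\end{document}
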